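\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MA}{\operatorname{MA}}
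\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title[Components of the space of conical K\"ahler-Einstein metrics]{Connected components of the space of conical K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components, in the Gromov-Hausdorff topology, of the space of conical K\"ahler-Einstein metrics on $n$-dimensional log Fano pairs. Two such metrics are joined by a continuous path if and only if the underlying varieties are related by finitely many birational contractions, deformations and partial complex conjugations. We deduce that the space is disconnected for all large $n$, and that birational Fano varieties with terminal quotient singularities can lie in different components.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

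\section{Introduction}

K\"ahler-Einstein metrics with cone singularities along a divisor were proposed by Donaldson \cite{Do} as a way to deform the Einstein equation on a Fano manifold, and they led to the solution of the Yau-Tian-Donaldson conjecture \cite{CDS,Ti}. Their existence theory now covers singular log Fano pairs \cite{BBEGZ,LXZ}. Since the divisor and the angles may vary, these metrics move in large families, along which the underlying variety can change. In this paper we determine exactly how it can change.

We assume $n\geq 2$ throughout. A \emph{log Fano pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\RR$-divisor such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. The variety $X$ is then of \emph{Fano type}. We write $X^\circ=X_{\reg}\setminus\operatorname{Supp}\Delta$.

\begin{definition}
A conical K\"ahler-Einstein metric on $(X,\Delta)$ is a closed positive current $\omega\in c_1(-K_X-\Delta)$ with bounded potentials, which is a smooth K\"ahler metric on $X^\circ$ and satisfies
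\begin{equation}\label{KE}
\Ric(\omega)=\omega+[\Delta]\qquad\text{on }X_{\reg}.
\end{equation}
We denote by $\hat X$ the metric completion of $(X^\circ,\omega)$. The set of isometry classes of all such completions with $\dim X=n$, equipped with the Gromov-Hausdorff distance, is denoted by $\cM_n$.
\end{definition}

A path along which the Einstein constant is a positive continuous function becomes a path in $\cM_n$ after scaling. Datar, Guo, Song and Wang \cite{DGSW} proved that toric conical K\"ahler-Einstein metrics on any two toric $n$-folds are joined by such a path. They asked when and how two general log Fano manifolds can be joined, and whether birational Fano manifolds always can be. They also raised the problem of the connectedness of $\cM_n$. Our answer to the first question uses the following algebraic relation.

\begin{definition}\label{linked}
Two varieties of Fano type are linked if they are equivalent under the equivalence relation, on varieties of Fano type, generated by the following three relations.
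\begin{enumerate}
\item[(B)] There is a birational morphism $X\to X'$.
\item[(D)] $X$ and $X'$ are fibres of a flat projective family $\cX\to C$ of normal varieties over a smooth connected curve. Moreover there is an effective $\QQ$-divisor $\cD$, containing no fibre, such that $-(K_{\cX}+\cD)$ is relatively ample and each $(X_t,\cD|_{X_t})$ is klt.
\item[(C)] $X=(F_1\times F_2)/G$ and $X'=(\overline{F}_1\times F_2)/G$. Here $F_1,F_2$ are normal projective varieties, possibly points, $\overline F_1$ is the complex conjugate variety, and the finite group $G$ acts faithfully on each factor. We call $X'$ a partial conjugate of $X$.
\end{enumerate}
\end{definition}

Relation (C) appears because a metric space does not determine its complex structure.

\begin{theorem}\label{theorem-1}
The connected components of $\cM_n$ are open and path connected. Two conical K\"ahler-Einstein metrics, on pairs $(X_0,\Delta_0)$ and $(X_1,\Delta_1)$, lie in the same component if and only if $X_0$ and $X_1$ are linked. This gives a bijection between the components of $\cM_n$ and the linkage classes of $n$-dimensional varieties of Fano type.
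\end{theorem}

The main part of the theorem is the necessity of the algebraic condition. Gromov-Hausdorff limits have been identified with algebraic degenerations in \cite{DS,CDS,Ti,LWX,SSY,LSz}, and for singular varieties without boundary by means of the partial $C^0$ estimate of \cite{GSS}. In these works the K\"ahler class is a bounded multiple of the class of a line bundle. Along a path in $\cM_n$ the class is typically irrational and may reach the boundary of the ample cone. The number of components of $\Delta$ may also be unbounded, so the metrics need not converge smoothly anywhere. We do not use tangent cones or a partial $C^0$ estimate. Instead, a count of sections shows that the complex structures converge on a Zariski open set, and $L^2$ estimates in the spirit of \cite{DS} then control the complement.

Theorem \ref{theorem-1} has the following positive consequences.

\begin{corollary}\label{cor}
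\begin{enumerate}
\item All conical K\"ahler-Einstein metrics on projective toric $n$-folds lie in one component of $\cM_n$. The space $\cM_2$ is path connected.
\item Let $X_0$ and $X_1$ be birational varieties of Fano type which are not birational to a Mori fibre space over a base of positive dimension. Then any two conical K\"ahler-Einstein metrics on them are joined by a path in $\cM_n$.
\end{enumerate}
\end{corollary}

Our second theorem shows that $\cM_n$ is in general disconnected, and that birational equivalence does not suffice.

\begin{theorem}\label{theorem-2}
For every $k\geq1$ and all sufficiently large $n$, there are pairwise non-isomorphic $n$-dimensional Fano varieties $X_1,\dots,X_k$ with terminal quotient singularities such that
\begin{enumerate}
\item $X_1,\dots,X_k$ are birational to one another;
\item each $X_l$ carries a K\"ahler-Einstein orbifold metric $\omega_l$;
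\item if a conical K\"ahler-Einstein metric on a pair $(X,\Delta)$ lies in the connected component of $\omega_l$, then $X\cong X_l$.
\end{enumerate}
In particular, the number of connected components of $\cM_n$ tends to infinity with $n$.
\end{theorem}

The varieties $X_l$ are orbifolds of very large dimension. Theorem \ref{theorem-2} therefore settles the connectedness problem, and it settles the birational question for terminal Fano varieties. We do not decide the birational question when both endpoints are required to be smooth, which is how it is worded in \cite{DGSW}. Theorem \ref{theorem-1} reduces that case to a purely algebraic problem.

Section 2 contains the preliminaries. We construct paths in Section 3, complete the proof of Theorem \ref{theorem-1} in Section 4, and prove Theorem \ref{theorem-2} in Section 5.

\section{Preliminaries}

\subsection{Varieties of Fano type}
We use inversion of adjunction freely, together with the following standard facts \cite{BCHM,FG,Ko}.

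\begin{enumerate}
\item[(F1)] $X$ is of Fano type if and only if there is a big effective $\QQ$-divisor $B$ with $(X,B)$ klt and $K_X+B\sim_\QQ0$. If $(X,\Delta)$ is log Fano, one can take $B\geq\Delta$. Being of Fano type passes to small modifications, to normal images under surjective morphisms, and to finite covers that are \'etale in codimension one.
\item[(F2)] A variety of Fano type has rational singularities. Numerical and $\RR$-linear equivalence agree on it, nef classes are semiample, and nef line bundles have no higher cohomology. It has finitely many small $\QQ$-factorializations, and their nef cones cover a neighborhood in $\operatorname{Cl}(X)_\RR$ of any ample class.
\item[(F3)] There is an integer $r_0(n)$ with the following property. If $L$ is a nef and big line bundle on an $n$-fold of Fano type, then every positive multiple of $r_0L$ is the pullback of a very ample bundle on the ample model of $L$.
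\end{enumerate}

\subsection{Conical K\"ahler-Einstein metrics}
We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$ and $\Ric(\omega)=-dd^c\log\omega^n$, and we measure distances with $2\pi\omega$. If $\theta\in c_1(-K_X-\Delta)$ is a smooth K\"ahler form and $\mu$ is the corresponding adapted measure, then \eqref{KE} reads
$$\omega=\theta+dd^c\varphi,\qquad \omega^n=e^{-\varphi}\mu .$$
By \cite{BBEGZ}, solutions are unique up to automorphisms of the pair, and they are exactly the minimizers of the Ding functional and of the Mabuchi functional. If the latter is proper, there is exactly one solution. The proofs take place on a log resolution and apply equally to real coefficients.

By \cite[Theorem 1.2]{CCHSTT}, $\omega$ dominates a smooth K\"ahler form. The completion $\hat X$ is compact \cite{GPSS}. For every Zariski open $U\subset X^\circ$ there are cutoff functions in $C_c^\infty(U)$ which tend to $1$ and whose Dirichlet energies tend to $0$ (see \cite[Lemma 2.1]{FS}).

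The next lemma is essentially contained in \cite{FO,LLX}. We include a proof that covers real coefficients.

\begin{lemma}\label{alpha}
Let $\omega$ be a conical K\"ahler-Einstein metric on $(X,\Delta)$ and $V=[\omega]^n$. Then $e^{-\lambda v}\in L^1(\omega^n)$ for every $\omega$-psh function $v$ and every $\lambda<\frac1{n+1}$. All log discrepancies of $(X,\Delta)$ are at least $\min\{1,V(n^2+n)^{-n}\}$.
\end{lemma}

\begin{proof}
Assume $v\le0$ and put $v_t=\max(v,-t)$. Since $\omega$ minimizes the Ding functional,
$$\log\frac1V\int e^{-v_t}\omega^n\le-\frac1{(n+1)V}\sum_{j=0}^n\int v_t(\omega+dd^cv_t)^j\wedge\omega^{n-j}\le\frac{nt}{n+1}+C .$$
Thus $\{v<-t\}$ has volume at most $Ce^{-t/(n+1)}$, which gives the first claim.

Let $E$ be a divisor of log discrepancy $a\le1$ on a log resolution. At a general point of $E=\{z_1=0\}$, the monomial valuation $\nu$ with weights $(1/a,1,\dots,1)$ has log discrepancy $n$ and volume $a$. Counting sections gives effective divisors $\Theta\equiv[\omega]$ with $\nu(\Theta)\geq(V/a)^{1/n}-o(1)$. The first claim gives $\nu(\Theta)\le n(n+1)$.
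\end{proof}

Comparison geometry is provided by the following theorem of Fu and Song \cite[Theorem 1.1]{FS}, which builds on the work of Sz\'ekelyhidi \cite{Sz} and Guo, Song and Sturm \cite{GSS}. \emph{Let $(X,\Delta)$ be a projective klt pair with real coefficients, and let $\omega$ be a current with bounded potentials in an ample real class. If $\Ric(\omega)=-\omega+\xi+[\Delta]$ for a smooth form $\xi\geq0$, then the completion of $(X^\circ,\omega)$ is a noncollapsed $\mathrm{RCD}(-1,2n)$ space.} We combine it with a convergence lemma.

\begin{lemma}\label{conv}
Let $X\subset\PP^N$ be normal, with a smooth K\"ahler form $\theta$, and let $U\subset X_{\reg}$ be Zariski open. Let $X_i$ be either a fixed variety with a birational morphism to $X$ that is an isomorphism over $U$, or a sequence of fibres converging to $X$ in a flat family in $\PP^N$. Identify compact subsets of $U$ smoothly with subsets of $X_i$. Let $\omega_i=\theta_i+dd^c\varphi_i$ be K\"ahler currents on $X_i$, and assume the following.
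\begin{enumerate}
\item $\omega_i$ is smooth with $\Ric(\omega_i)\geq-\omega_i$ on a Zariski open set $X_i^\circ$, whose completion is a noncollapsed $\mathrm{RCD}(-1,2n)$ space. Each compact subset of $U$ lies in $X_i^\circ$ for large $i$.
\item The K\"ahler forms $\theta_i$ converge smoothly to $\theta$ and satisfy $\theta_i\geq c\,\omega_{\FS}$, and $|\varphi_i|\le C$.
\item $\omega_i^n=e^{\pm\varphi_i}\mu_i$, where $\mu_i\to\mu>0$ in $C^\infty_{loc}(U)$.
\end{enumerate}
Then a subsequence converges in $C^\infty_{loc}(U)$ to a current $\omega=\theta+dd^c\varphi$ on $X$, with $\varphi$ bounded and $\omega^n=e^{\pm\varphi}\mu$. The completions converge to that of $(U,\omega)$ in the pointed Gromov-Hausdorff sense.
\end{lemma}

\begin{proof}
For a large uniform $A$, the Chern-Lu inequality gives
$$\Delta_{\omega_i}(\log\operatorname{tr}_{\omega_i}\omega_{\FS}-A\varphi_i)\geq\operatorname{tr}_{\omega_i}\omega_{\FS}-C\quad\text{on }X_i^\circ .$$
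The function on the left is bounded above for each $i$. Add an arbitrarily small multiple of an $\omega_i$-psh function with poles along $X_i\setminus X_i^\circ$ and apply the maximum principle. This gives $\omega_i\geq c'\omega_{\FS}$ uniformly. By (3) and the Evans-Krylov estimate, a subsequence converges smoothly on $U$. The limit potential is bounded, so it extends to $X$ and $\int_U\omega^n=[\theta]^n$.

The last assertion is proved as in \cite[Lemma 2.2]{FS}. A pointed limit $Z$ is a noncollapsed RCD space containing $U$ as a locally isometric open subset. This subset has full measure by volume convergence \cite{DPG}. The cutoff functions show that the truncated distance functions of $(U,\omega)$ lie in $W^{1,2}(Z)$, so they are $1$-Lipschitz on $Z$. Hence $Z$ is the completion of $(U,\omega)$.
\end{proof}

\begin{proposition}\label{rcd}
The completion $\hat X$ of a conical K\"ahler-Einstein metric is a noncollapsed $\mathrm{RCD}(-1,2n)$ space. Every $\omega$-psh function satisfies
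\begin{equation}\label{mean}
\sup_{X^\circ}v\le\frac1V\int v\,\omega^n+C(n,\operatorname{diam}\hat X).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be $\theta$-psh, smooth on $X^\circ$, and tending to $-\infty$ along its complement. Let $\phi_j$ be a regularized maximum of $(1-\frac1j)\varphi+\frac1j\rho$ and the constant $-\|\varphi\|_\infty-3$. These functions are smooth on $X$, $\theta$-psh and uniformly bounded, and they converge smoothly to $\varphi$ on $X^\circ$. Solve
$$(\theta+dd^cv_j)^n=e^{v_j-2\phi_j}\mu .$$
The $v_j$ are uniformly bounded by the comparison principle. The resulting metrics are K\"ahler currents by \cite{CCHSTT}, and the theorem of Fu and Song applies to them with $\xi=2(\theta+dd^c\phi_j)$. The only bounded solution of the limit equation is $\varphi$. The first claim therefore follows from Lemma \ref{conv}.

For \eqref{mean}, we may truncate and assume that $v$ is bounded with $\sup v=0$. Using the cutoff functions, $v\in W^{1,2}(\hat X)$ and $\Delta_\omega v\geq-C(n)$ weakly. So $v\le P_1v+C(n)$, where $P_t$ is the heat semigroup. The Gaussian lower bound for the heat kernel gives $P_1v\le\frac cV\int v\,\omega^n$, and \eqref{mean} follows.
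\end{proof}

\subsection{Parallel complex structures}

\begin{lemma}\label{conj}
Let $\omega$ be a conical K\"ahler-Einstein metric on $(X,\Delta)$, and let $J'$ be a parallel orthogonal complex structure on $X^\circ$. Then a partial conjugate $X'$ of $X$ carries a conical K\"ahler-Einstein metric whose smooth part is the same Riemannian manifold $X^\circ$, with the complex structure $J'$.
\end{lemma}

\begin{proof}
Being parallel, $J'$ commutes with all curvature endomorphisms. The Ricci form is a sum of these and is a nonzero multiple of the given structure $J$. So $J'$ commutes with $J$. Hence there is a parallel splitting $TX^\circ=T_1\oplus T_2$ with $J'=-J$ on $T_1$ and $J'=J$ on $T_2$. We may assume that both complex ranks $n_1,n_2$ are positive. Write $\omega=\omega_1+\omega_2$ accordingly.

Let $\tilde X$ be a small $\QQ$-factorialization of $X$. The forms $\omega_j$ extend trivially to closed positive currents on a resolution of $\tilde X$. Every real $(1,1)$-class there is a pullback plus a combination of exceptional divisors, so the $\omega_j$ have local psh potentials on $\tilde X$. These potentials are bounded, because their sum is. Thus $[\omega_j]$ is nef, and hence semiample. It defines a contraction $f_j:\tilde X\to Y_j$ with $\omega_j=f_j^*\eta_j$. The dimension of $Y_j$ is the numerical dimension of $[\omega_j]$, which is $n_j$. Since $[\omega]$ is ample on $X$, the map $(f_1,f_2)$ descends to a finite surjective morphism $f:X\to Y_1\times Y_2$.

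The current $\eta_j$ is a smooth K\"ahler metric on a smooth Zariski open set $Y_j^\circ$. Over $Y_1^\circ\times Y_2^\circ$ we have $\omega=f^*(\eta_1+\eta_2)$. By \eqref{KE}, the ramification divisor equals $-\Delta$ there, so both vanish. By purity, $f$ is \'etale over $Y_1^\circ\times Y_2^\circ$.

A subgroup of finite index in $\pi_1(Y_1^\circ)\times\pi_1(Y_2^\circ)$ contains a product of normal subgroups of finite index. Therefore $X=(F_1\times F_2)/G$, where $F_j\to Y_j$ is Galois with group $G_j$ and $G\subset G_1\times G_2$. After dividing $F_j$ by $G\cap G_j$, the group acts faithfully on each factor, and hence freely in codimension one on the product. The pullback of $\Delta$ comes from divisors on the two factors, and the pullback of $\omega$ is a product of conical K\"ahler-Einstein metrics. Conjugating the first factor proves the lemma.
\end{proof}

\section{Paths of conical K\"ahler-Einstein metrics}

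In this section we prove the following half of Theorem \ref{theorem-1}.

\begin{proposition}\label{paths}
Every variety of Fano type carries a conical K\"ahler-Einstein metric. Any two such metrics on linked varieties are joined by a path in $\cM_n$.
\end{proposition}

As in \cite{DGSW}, we first make the K\"ahler class small and then move the variety. By Lemma \ref{conv} and uniqueness up to automorphisms, each path below is continuous as soon as its potentials are locally uniformly bounded. For these bounds we use Ko\l odziej's estimate in the form of \cite[Theorem A]{DGG}. It bounds the oscillation of a potential in terms of an $L^p(\nu)$ bound for its normalized Monge-Amp\`ere density, where $p>1$, and a bound for $\int e^{-\alpha(v-\sup v)}d\nu$ over all potentials $v$ in the class.

We call $H$ a \emph{complement} of a log Fano pair $(X,D)$ if $0\le H\sim_\RR-(K_X+D)$ and $(X,D+H)$ is klt. Complements exist by Bertini's theorem.

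\subsection{Shrinking the K\"ahler class}
The following interpolation argument is modelled on \cite{BM,LS}.

\begin{lemma}\label{shrink}
Suppose that $(X,D)$ has a conical K\"ahler-Einstein metric $\omega$, and let $H$ be a complement. Then the pairs $(X,D+tH)$, $0\le t<1$, have conical K\"ahler-Einstein metrics, and these form a path in $\cM_n$.
\end{lemma}

\begin{proof}
Write $[H]=\omega+dd^c\psi$ with $\psi\le0$. Put $\nu=V^{-1}\omega^n$ and $\MA(\phi)=V^{-1}(\omega+dd^c\phi)^n$. The desired metric is $(1-t)(\omega+dd^c\phi_t)$, where
$$\MA(\phi_t)=c_te^{-(1-t)\phi_t-t\psi}\nu,\qquad\sup\phi_t=0 .$$
Let $\Ent(\phi)$ be the entropy of $\MA(\phi)$ relative to $\nu$, and let $I,J$ be Aubin's functionals. The Mabuchi functional of this equation is $K_t=(1-t)K_0+tK_1$, with
$$K_0=\Ent-(I-J),\qquad K_1(\phi)=\Ent(\phi)+\int\psi\MA(\phi).$$
We have $K_0\geq0$. Since $e^{-\psi}\in L^p(\nu)$ for some $p>1$, we also have $K_1\geq(1-\frac1p)\Ent-C$. So $K_t$ is proper for $t>0$, and $\phi_t$ exists.

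From $K_t(\phi_t)\le K_t(0)\le0$ we get $K_1(\phi_t)\le0$. Hence $(I-J)(\phi_t)\le\Ent(\phi_t)\le C$, uniformly in $t\in(0,1)$. By \cite[Proposition 1.4]{BBEGZ}, the functions $e^{-\phi_t}$ are bounded in every $L^q(\nu)$. Ko\l odziej's estimate now bounds $\phi_t$ uniformly.
\end{proof}

\subsection{Proof of Proposition \ref{paths}}

\noindent\textbf{Step 1. Birational morphisms.} Let $\pi:Y\to X$ be birational. Let $(Y,D_1)$ and $(X,D)$ be log Fano, with complements $H_1$ and $H$. Assume that the divisor $D_0$ defined by $K_Y+D_0=\pi^*(K_X+D)$ is effective, and put $H_0=\pi^*H$. For $s\in[0,1]$, define $D_s$ and $H_s$ by linear interpolation. Define $\theta_s\in c_1(H_s)$ in the same way from K\"ahler forms on $X$ and $Y$.

The K\"ahler-Einstein metric for the boundary $D_s+(1-\ep)H_s$ is $\ep(\theta_s+dd^c\phi)$, where
$$(\theta_s+dd^c\phi)^n=c\,e^{-\ep\phi}\mu_{s,\ep},\qquad\sup\phi=0 .$$
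For $s=0$ this is an equation on $X$. Since the pairs $(Y,D_s+H_s)$ are klt, the measures $\mu_{s,\ep}$ have densities bounded in $L^p$ on a fixed log resolution. Here $p>1$ and the bound are independent of $s$ and $\ep$. By Skoda's uniform integrability theorem, for small $\ep$ the integrals $\int e^{-2\ep v}d\mu_{s,\ep}$ are bounded over all $s$ and all $\theta_s$-psh $v$ with $\sup v=0$. Tian's $\alpha$-invariant criterion \cite{BBEGZ} shows that the Mabuchi functionals are proper, so solutions exist. Ko\l odziej's estimate bounds them uniformly in $s$. They thus form a path from a metric on $X$ to a metric on $Y$.

Take first $\pi=\mathrm{id}$. This proves the existence statement. Together with Lemma \ref{shrink}, it also shows that any two conical K\"ahler-Einstein metrics on the same variety are joined by a path. For general $\pi$ it remains to find one admissible $D$. Choose a small ample $\QQ$-divisor $A$ on $X$ such that $-(K_Y+D_1)-\pi^*A$ is ample, and let $H'$ be a general effective divisor with small coefficients in this class. Then $D_0=D_1+H'$ and $D=\pi_*D_0$ are admissible.

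\medskip

\noindent\textbf{Step 2. Deformations.} Let $(\cX,\cD)\to C$ be as in (D). By Step 1, it is enough to construct a continuous family of metrics near each point $0\in C$. Choose $0\le\cH\sim_\QQ-(K_\cX+\cD)$ near $X_0$, restricting to a complement on $X_0$. Then $(\cX,\cD+\cH+X_0)$ is plt near $X_0$.

Let $\mu_t=f_t\,\omega_{\FS}^n$ be the adapted measures of $(X_t,D_t+H_t)$. We have $f_t\le C|\sigma|^{-2}$, where $\sigma$ defines an effective Cartier divisor $G$ not containing $X_0$. The pair remains plt after adding $\delta G$ for small $\delta>0$. On a log resolution, every divisor other than the strict transform of $X_0$ then has positive log discrepancy. Integration in local coordinates, as in \cite[Section 4]{DGG}, shows that
$$\int_{X_t}f_t^{1+\delta}\omega_{\FS}^n\le C\int_{X_t}|\sigma|^{-2\delta}d\mu_t\le C .$$
Skoda's estimate holds uniformly in projective families of normal varieties \cite[Sections 2 and 3]{DGG}. As in Step 1, the pairs $(X_t,D_t+(1-\ep)H_t)$ have K\"ahler-Einstein metrics with uniformly bounded potentials for a fixed small $\ep$.

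\medskip

\noindent\textbf{Step 3. Partial conjugation.} In (C), the group $G$ acts freely in codimension one, so both factors are of Fano type by (F1). Averaging gives $G$-invariant log Fano boundaries and complements on them. The metrics of Step 1 are unique, hence $G$-invariant. Their product descends to isometric metrics on $X$ and $X'$. \qed

\section{Gromov-Hausdorff limits and the proof of Theorem \ref{theorem-1}}

The main result of this section is the following.

\begin{theorem}\label{limit}
Let $\omega_i$ and $\omega$ be conical K\"ahler-Einstein metrics on $n$-dimensional pairs $(X_i,\Delta_i)$ and $(X,\Delta)$. If $\hat X_i\to\hat X$ in the Gromov-Hausdorff topology, then $X_i$ is linked to $X$ for infinitely many $i$.
\end{theorem}

We pass to subsequences without further mention. By Proposition \ref{rcd} and \cite{DPG}, the volume measures converge. In particular $V_i=[\omega_i]^n\to V=[\omega]^n$. The constant in \eqref{mean} is uniform in $i$.

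\subsection{Limits of holomorphic maps}
We recall the following facts about convergent sequences of compact RCD spaces \cite{GMS,AH}. A sequence $f_i$ that is bounded in $W^{1,2}$ subconverges strongly in $L^2$ to some $f$, and the energy is lower semicontinuous. There are orthonormal bases of eigenfunctions $\phi_{i,a}$ converging to such a basis $\phi_a$, uniformly and strongly in $W^{1,2}$. For each $a$, the gradients of $\phi_{i,a}$ are uniformly bounded and the Hessians are bounded in $L^2$. Finally, $\langle\nabla f_i,\nabla\phi_{i,a}\rangle\to\langle\nabla f,\nabla\phi_a\rangle$ weakly in $L^2$.

\begin{lemma}\label{maps}
After replacing $(X,\Delta,\omega)$ by an isometric partial conjugate, the following holds. Let $F_i:X_i\to\PP^N$ be morphisms with $F_i^*\cO(1)\cdot[\omega_i]^{n-1}\le kV_i$. Then, along a subsequence, $(F_i)_*\omega_i^n\to F_*\omega^n$ for a rational map $F:X\dashrightarrow\PP^N$. The mobile divisor $M$ defining $F$ satisfies $M\cdot[\omega]^{n-1}\le kV$.
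\end{lemma}

\begin{proof}
We first take the limit of the complex structures $J_i$; compare \cite{FHS}. Consider the functions
$$g_{i,ab}=\langle\nabla\phi_{i,a},\nabla\phi_{i,b}\rangle,\qquad J_{i,ab}=\langle J_i\nabla\phi_{i,a},\nabla\phi_{i,b}\rangle .$$
They are bounded in $L^\infty\cap W^{1,2}$, because $J_i$ is parallel on $X_i^\circ$ and the complement has zero capacity. So they converge strongly in $L^2$.

Near any point of $X^\circ$, some $2n$ of the $\phi_a$ are coordinates. Write the identities $J_i^*=-J_i$, $J_i^2=-1$ and $\nabla J_i=0$ in the corresponding frame $\nabla\phi_{i,a}$, and clear denominators by a power of $\det(g_{i,ab})$. The components of the Hessians are linear combinations of the $\langle\nabla g_{i,ab},\nabla\phi_{i,c}\rangle$. Hence the identities are polynomial in bounded, strongly convergent functions, and at most linear in weakly convergent ones. They pass to the limit, and so do the formulas for a change of frame. We obtain a parallel orthogonal complex structure on $X^\circ$. By Lemma \ref{conj}, we may assume that it is the complex structure $J$ of $X$.

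Regard $F_i$ as a field $\Pi_i$ of orthogonal projections of rank one in $\CC^{N+1}$. Its energy is a dimensional multiple of $F_i^*\cO(1)\cdot[\omega_i]^{n-1}$. So $\Pi_i\to\Pi$ strongly in $L^2$, with $\Pi\in W^{1,2}$. The equation $(1-\Pi_i)\dbar\Pi_i=0$ passes to the limit in the same way as above.

Since $\omega$ dominates a smooth K\"ahler form, $\Pi$ also has finite energy for that form. Thus it is a $W^{1,2}_{loc}$ solution of $(1-\Pi)\dbar\Pi=0$ on $X_{\reg}$. By the Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles \cite{UY}, it defines a meromorphic map on $X_{\reg}$. This map is rational because $X$ is normal and projective. The bound on $M$ is the lower semicontinuity of the energy.
\end{proof}

\subsection{Approximating the K\"ahler classes by line bundles}

\begin{lemma}\label{pol}
Let $0<\ep<\frac1{2n(n+1)}$. There are arbitrarily large real numbers $k$ for which the following data exist for all large $i$: a birational morphism $X_i\to X_i'$ onto a normal variety, the pullback $L_i$ of a very ample bundle on $X_i'$, and effective $\RR$-Cartier divisors $\Theta_i,\Theta_i'$ with
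\begin{equation}\label{classes}
L_i\equiv k[\omega_i]-\Theta_i,\qquad\Theta_i+\Theta_i'\equiv\ep[\omega_i].
\end{equation}
The Hilbert polynomial of $L_i$ is independent of $i$. Both $L_i^n$ and $n!\,h^0(L_i)$ equal $k^nV+O(k^{n-1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{alpha}, the log discrepancies of the pairs $(X_i,\Delta_i)$ have a uniform positive lower bound. Birkar's theorem \cite[Theorem 1.1]{Bi} shows that the varieties $X_i$ form a bounded family. We may assume that they are fibres of a flat projective family over a Zariski dense subset of an irreducible base.

After shrinking the base, the family is topologically locally trivial and $H^1(\cO)=H^2(\cO)=0$ on all fibres. Hence the Picard groups of the fibres form the local system $H^2(\cdot,\ZZ)$. After a generically finite base change and further shrinking, the line bundles on the geometric generic fibre extend over the family. We thus obtain very ample bases $A_{i,1},\dots,A_{i,\varrho}$ of $\operatorname{Pic}(X_i)_\RR$ such that the polynomial $\chi(X_i,\sum m_jA_{i,j})$ is independent of $i$.

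Write $[\omega_i]=\sum c_{ij}A_{i,j}$. We have $[\omega_i]\cdot A_{i,1}^{n-1}\le-K_{X_i}\cdot A_{i,1}^{n-1}\le C$ and $[\omega_i]^2\cdot A_{i,1}^{n-2}>0$. By the Hodge index theorem the $c_{ij}$ are bounded, so we may assume $c_{ij}\to c_j$. By Siu's bigness criterion, $[\omega_i]-cA_{i,j}$ is big for a uniform $c>0$.

Dirichlet's theorem gives arbitrarily large $k'$ for which each $k'c_j$ is as close as we like to an integer $m_j$ divisible by $r_0(n)$. Put $L_i=\sum m_jA_{i,j}$. If the approximation is close enough and $i$ is large, both classes $\frac\ep2[\omega_i]\pm(L_i-k'[\omega_i])$ are big. This gives \eqref{classes} with $k=k'+\ep/2$.

We claim that $L_i\equiv(k-\ep)[\omega_i]+\Theta_i'$ is nef. Otherwise it is negative on an extremal ray, and every curve $C$ in this ray has $\Theta_i'\cdot C\le L_i\cdot C\le-1$. The pair $(X_i,\Delta_i+2n\Theta_i')$ is klt by Lemma \ref{alpha}, and
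$$-(K_{X_i}+\Delta_i+2n\Theta_i')\cdot C>2n .$$
This contradicts the bound $2n$ for the length of extremal rays \cite{Ka}. The remaining assertions follow from (F2) and (F3).
\end{proof}

We now fix some constants, which depend only on $(X,\Delta,\omega)$.
\begin{itemize}
\item By (F2) and (F3), choose $r$ such that, for every nef and big Weil divisor $L$ on a small $\QQ$-factorialization of $X$, the divisor $rL$ is the pullback of a very ample divisor on its ample model. Put $l_0=(n+1)r$.
\item Choose $b>0$ and an $\omega$-psh function $\beta$ with $b(\omega+dd^c\beta)\geq[\Delta_{\mathrm{red}}]$. Choose $\eta>0$ with $l_0\eta(1+b)\le\frac1{4(n+1)}$.
\item By Dirichlet's theorem, choose $Q$ such that every $\RR$-divisor supported on $\Delta$ has a multiple, by an integer $1\le q\le Q$, whose coefficients are within $\eta$ of integers.
\item Put $m_0=l_0Q$ and $\ep=\frac1{4(n+1)m_0}$.
\end{itemize}
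We apply Lemma \ref{pol} with this $\ep$ and a sufficiently large $k$, which is then fixed.

Let $h_i$ be a singular metric on $L_i$ with curvature $k\omega_i-[\Theta_i]$. Define $\psi_i$ by
$$\ep(\omega_i+dd^c\psi_i)=[\Theta_i+\Theta_i'],\qquad\sup\psi_i=0 .$$
The metric $\hat h_i=h_ie^{-\ep\psi_i}$ has curvature at least $(k-\ep)\omega_i$, and we use it for $L^2$ estimates. We use $h_i$ for compactness: if $s\in H^0(mL_i)$, then $\log|s|^2_{h_i^m}$ is $mk\omega_i$-psh. When $\int|s|^2_{h_i^m}\omega_i^n=1$, Jensen's inequality and \eqref{mean} bound its supremum and its $L^1(\omega_i^n)$ norm independently of $i$.

Let $F_i:X_i\to X_i'\subset\PP^N$ be given by an orthonormal basis $s_{i,0},\dots,s_{i,N}$ of $H^0(L_i)$, and put $u_i=\log\sum_a|s_{i,a}|^2_{h_i}$. Then
\begin{equation}\label{ui}
h_i=e^{u_i}h_{\FS},\qquad k\omega_i+dd^cu_i=F_i^*\omega_{\FS}+[\Theta_i].
\end{equation}
Let $F$ and $M$ be given by Lemma \ref{maps}, and let $Y$ be the closure of the image of $F$.

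\subsection{Convergence on a Zariski open set}

\begin{lemma}\label{count}
If $k$ is large, then $F:X\dashrightarrow Y$ is birational and $2\deg Y>L_i^n$.
\end{lemma}

\begin{proof}
For each nonzero linear form $\ell$, the integrals $\int-\log|\ell|^2_{\FS}\,d(F_i)_*\omega_i^n$ are bounded. So the corresponding integral for $F_*\omega^n$ is finite, and $Y$ lies in no hyperplane. Thus $F$ is defined by a space $R\subset H^0(X,M)$ of dimension $k^nV/n!+O(k^{n-1})$. On the other hand, the Khovanskii-Teissier inequality and Lemma \ref{maps} give $\vol(M)\le k^nV$.

Fix coordinates at a smooth point of $X$. Assign to each section the exponent of its lowest term in the graded lexicographic order. The elements of $R$ give a set $\Sigma\subset\ZZ^n$ with $\#\Sigma=\dim R$. It lies in $[0,Ck]^n$, since multiplicities are bounded by degrees. Its convex hull $\mathcal C$ lies in the Newton-Okounkov body of $M$, so $n!\vol(\mathcal C)\le k^nV$ by \cite{KK}. Placing unit cubes at lattice points, we get
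$$\#\big(\Sigma\cup(\Sigma+e_j)\big)\le\vol(\mathcal C)+O(k^{n-1})$$
for each standard basis vector $e_j$.

It follows that $n!\vol(\mathcal C)=k^nV+O(k^{n-1})$, and that $\Sigma$ meets each $\Sigma+e_j$ when $k$ is large. So the differences of elements of $\Sigma$ generate $\ZZ^n$. By Khovanskii's theorem on sumsets (see \cite{KK}), the $m$-fold sum of $\Sigma$ has $m^n\vol(\mathcal C)+o(m^n)$ elements. Hence $\dim Y=n$ and $\deg Y\geq n!\vol(\mathcal C)$. Since $\deg F\cdot\deg Y\le\vol(M)$, the lemma follows.
\end{proof}

Let $Y_\infty$ be the limit of $X_i'$ in the Hilbert scheme. It contains $Y$, which is the support of $F_*\omega^n$, and it has degree $L_i^n$. By Lemma \ref{count}, it is generically reduced along $Y$. We can therefore choose a homogeneous polynomial $P$, of some degree $d$, such that
$$U=Y_\infty\setminus\{P=0\}$$
is a nonempty smooth affine open subset of $Y$, identified by $F$ with an open subset of $X^\circ$. Scale $P$ so that $\tau=\log|P|^2_{\FS}\le-1$.

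By flatness, the universal family is smooth over the Hilbert scheme along $U$. So near each point of $U$, the varieties $X_i'$ are holomorphic graphs converging to $U$. From now on, convergence on $U$ is understood in these charts. We push all objects forward from $X_i$ to $X_i'$. This causes no difficulty: the morphism is an isomorphism outside a subset of codimension two in $X_i'$, across which psh functions extend.

We will use the theorem of Demailly and Koll\'ar \cite{DK}. It states that if psh functions $\Psi_i$ converge to $\Psi$ in $L^1_{loc}$, and $e^{-\Psi}\in L^p_{loc}$ for some $p>1$, then $e^{-\Psi_i}\to e^{-\Psi}$ in $L^1_{loc}$.

\begin{lemma}\label{local}
In a chart, write $\omega_i^n=e^{-\rho_i}dV$ and $\omega^n=e^{-\rho}dV$. Then $\rho_i\to\rho$ in $L^1_{loc}$, and $\omega_i\to\omega$ as currents. Any sequence of $\omega_i$-psh functions $v_i$ on $X_i$ with $|\sup v_i|\le C$ subconverges in $L^1_{loc}(U)$ to an $\omega$-psh function on $X$.
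\end{lemma}

\begin{proof}
The positive currents $dd^c\rho_i=\omega_i+[\Delta_i]$ have degree $-K_{X_i}\cdot L_i^{n-1}$, which is independent of $i$. So locally $\rho_i=p_i-\log|g_i|^2$, where the $p_i\le0$ are psh and converge in $L^1$ to some $p$, and the $g_i$ are holomorphic and nowhere zero. Since $\int|g_i|^2dV\le V_i$, the $g_i$ converge to a holomorphic function $g$.

By the theorems of Skoda and Siu, $e^{-p}\in L^2_{loc}$ outside a proper analytic subset. There the Demailly-Koll\'ar theorem and Lemma \ref{maps} give $|g|^2e^{-p}=e^{-\rho}$. So $g\not\equiv0$, and $\rho_i\to\rho$.

Any weak limit $\omega_\infty$ of the $\omega_i$ satisfies $\omega_\infty\le dd^c\rho=\omega$. The pointwise inequality $\omega_i\wedge\omega^{n-1}\geq e^{(\rho-\rho_i)/n}\omega^n$ and Fatou's lemma give $\omega_\infty\wedge\omega^{n-1}\geq\omega^n$. Hence $\omega_\infty=\omega$.

Finally, the functions $v_i+\rho_i$ are psh. They are bounded in $L^1_{loc}$ by \eqref{mean}, because $e^{-\rho_i}$ is locally bounded below. The limit of the $v_i$ is $\omega$-psh and bounded above on $U$, so it extends to $X$.
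\end{proof}

In particular $u_i\to u$ and $\psi_i\to\psi$. Put $h=e^uh_{\FS}$ and $\hat h=he^{-\ep\psi}$. We also apply Lemma \ref{local} to $\log|s_i|^2_{h_i^m}$, for sections $s_i\in H^0(mL_i)$ of norm one. It shows that $s_i$ subconverges on $U$ to a \emph{nonzero} holomorphic section $s$ of $\cO(m)$, with $|s|_{h^m}$ bounded.

We may assume that orthonormal bases converge for all $m\le m_0$. Let $R_m$ be the span of the limits. It contains every locally uniform limit of sections of $mL_i$, and
\begin{equation}\label{dim}
\dim R_m=h^0(X_i,mL_i).
\end{equation}
The space $R_1$ is spanned by the homogeneous coordinates.

\subsection{Lifting holomorphic sections}
For $0<\delta\le\frac1{(d+1)k}$, put
$$\Phi_i=\delta\big((d+1)u_i-\log(-\tau)\big),\qquad\Phi=\delta\big((d+1)u-\log(-\tau)\big).$$
These functions are uniformly bounded above. By \eqref{ui}, on $\{P\neq0\}$ we have
\begin{equation}\label{weight}
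\omega_i+dd^c\Phi_i\geq\delta\big(\omega_{\FS}+\tau^{-2}d\tau\wedge d^c\tau\big).
\end{equation}

\begin{lemma}\label{lift}
Let $s$ be a holomorphic section on $U$, either of $\cO(m)$ with the metric $\hat h^m$ and $m\le m_0$, or of $-mK_U$ with the metric induced by $\omega^n$ and any $m\geq1$. Suppose that $\int_U|s|^2e^{-\Phi}\omega^n<\infty$ for small $\delta>0$. Then $s$ is a locally uniform limit of global sections of $\cO_{X_i'}(m)$, respectively of $-mK_{X_i'}$.
\end{lemma}

\begin{proof}
On $X_i'$ we use the metric $\hat h_i^m$, respectively the metric induced by $\omega_i^n$. Both have nonnegative curvature. Fix $T\geq1$. A partition of unity gives smooth sections $\tilde s_i$ near $X_i'\cap\{\tau\geq-2T\}$ which converge smoothly to $s$. In particular $\dbar\tilde s_i\to0$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

Apply H\"ormander's estimate on a smooth affine open subset of $X_i'\setminus\{P=0\}$ where all the data are smooth. By \eqref{KE} and \eqref{weight}, we can solve $\dbar w_i=\dbar(\chi(\tau/T)\tilde s_i)$ with
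$$\int|w_i|^2e^{-\Phi_i}\omega_i^n\le\frac C\delta\int_{\{-2T\le\tau\le-T\}}|\tilde s_i|^2e^{-\Phi_i}\omega_i^n+\frac C\delta\int_{\{\tau\geq-2T\}}|\dbar\tilde s_i|^2_{\omega_{\FS}}e^{-\Phi_i}\omega_i^n .$$
Here $C$ is independent of $i$ and $T$.

In a chart, the total weight in these integrals is $e^{-\Psi_i}$, where the $\Psi_i$ are psh and converge in $L^1_{loc}$. For small $\delta$ the limit weight is in $L^2_{loc}(U)$, by Lemma \ref{alpha} and the choice of $\ep$. The Demailly-Koll\'ar theorem gives
$$\limsup_{i\to\infty}\int|w_i|^2e^{-\Phi_i}\omega_i^n\le\frac C\delta\int_{\{\tau\le-T\}}|s|^2e^{-\Phi}\omega^n .$$
The right side tends to zero as $T\to\infty$. The holomorphic sections $\chi(\tau/T)\tilde s_i-w_i$ are $L^2$ for weights that are locally bounded below, so they extend to the normal variety $X_i'$. Letting $T\to\infty$ slowly with $i$ completes the proof.
\end{proof}

We now identify the spaces $R_m$. We work on the open subset of $X_{\reg}$ where $F$ is a morphism, whose complement in $X$ has codimension at least two. Write
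\begin{equation}\label{currents}
k\omega+dd^cu-F^*\omega_{\FS}=\Theta+[D],\qquad S=\ep(\omega+dd^c\psi).
\end{equation}
Here $\Theta$ has no mass outside $U$, and $D$ is an effective $\RR$-divisor supported outside $U$. On $U$ we have $\Theta=\lim[\Theta_i]$ and $S=\lim[\Theta_i+\Theta_i']$. Hence $0\le\Theta\le S$.

The set $U$ depends on $k$, and we have no bound for the number of components of $D$. The next lemma compensates for this.

\begin{lemma}\label{defect}
We have $[D]\le[\Delta]+S-\Theta$.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor in $X\setminus U$. Let $d_E$ and $a_E$ be its coefficients in $D$ and $\Delta$, and let $c_E$ be the generic Lelong number of $S$ along $E$. We must show that $d_E\le a_E+c_E$. Choose $j\in\ZZ$ such that
$$\gamma=j+d_E-a_E-c_E\in(-1,0].$$
It suffices to prove $j\geq0$.

Take coordinates centered at a very general point $x\in E=\{z_1=0\}$, and let $e$ be $z_1^j$ times a local frame of $M$. By \eqref{KE} and \eqref{currents},
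$$|e|^2_{\hat h}\,\omega^n=|z_1|^{2\gamma}e^{-p}\,dV,$$
where $p$ is psh with zero Lelong number at $x$. So $|e|^2_{\hat h}e^{-\Phi}\omega^n$ is integrable near $x$ for small $\delta$.

There is a $C_0\omega$-psh function $\phi_x$ which equals $n\log|z|^2+O(1)$ near $x$ and is bounded away from $x$, where $C_0$ depends only on $(X,[\omega])$. We may assume $k\geq C_0+2$. Then the curvature of $\hat he^{-\Phi-\phi_x}$ plus $\Ric(\omega)$ is at least $\omega$ on $U$. Let $\chi$ be a cutoff function with small support, equal to $1$ near $x$. H\"ormander's estimate on the affine variety $U$ solves $\dbar w=\dbar(\chi e)$ with
$$\int_U|w|^2_{\hat h}e^{-\Phi-\phi_x}\omega^n<\infty .$$
Since $\gamma\le0$, the function $w/e$ extends holomorphically across $E$ near $x$ and vanishes at $x$. So $s=\chi e-w$ has order exactly $j$ along $E$. By Lemma \ref{lift}, $s\in R_1$. All elements of $R_1$ are holomorphic sections of $M$, and therefore $j\geq0$.
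\end{proof}

\subsection{Proofs of Theorems \ref{limit} and \ref{theorem-1}}

\begin{proof}[Proof of Theorem \ref{limit}]
\textbf{Step 1.} We find a Weil divisor $L$ on $X$ and an integer $1\le q\le Q$ such that
\begin{equation}\label{ring}
R_{lq}=H^0(X,lL),\qquad1\le l\le l_0 .
\end{equation}
Write $D=D_1+D_2$, where $D_1$ is supported on $\Delta$ and $D_2$ has no component in common with $\Delta$. Then $\Theta+[D_2]\le S$ by Lemma \ref{defect}. By Lemma \ref{alpha}, the coefficients of $D_2$ are at most $(n+1)\ep$. Choose $q\le Q$ and an integral divisor $D^\sharp$ supported on $\Delta$ with $|qD_1-D^\sharp|\le\eta\Delta_{\mathrm{red}}$. Put $L=qM+D^\sharp$. Our choice of constants gives, for $l\le l_0$ and $m=lq$,
\begin{equation}\label{round}
\lfloor mD\rfloor\le lD^\sharp\le mD+l\eta\Delta_{\mathrm{red}} .
\end{equation}

Let $s\in R_m$. Since $|s|^2_{\FS}\le Ce^{-mu}$, a positive power of $|s|$ is locally integrable. So $s$ is a rational section of $mM$. By \eqref{currents},
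\begin{equation}\label{PL}
mk\omega+dd^c\log|s|^2_{h^m}=[\dv s+mD]+m\Theta .
\end{equation}
The left side is positive because $|s|_{h^m}$ is bounded. Thus $\dv s+mD\geq0$, and $s\in H^0(X,lL)$ by \eqref{round}.

Conversely, let $s\in H^0(X,lL)$. By \eqref{round} and \eqref{PL}, the function $\log|s|^2_{h^m}+l\eta b\beta$ is $C\omega$-psh outside a set of codimension two. It is therefore bounded above, and
$$|s|^2_{\hat h^m}\le Ce^{-m\ep\psi-l\eta b\beta},\qquad m\ep+l\eta b\le\tfrac1{2(n+1)} .$$
Lemmas \ref{alpha} and \ref{lift} give $s\in R_m$. This proves \eqref{ring}.

\medskip

\noindent\textbf{Step 2.} We identify the flat limit. By \eqref{currents}, in $\operatorname{Cl}(X)_\RR$ we have
$$L=qk[\omega]-q\big([\Theta]+D_2\big)+(D^\sharp-qD_1).$$
The class $[\Theta]+D_2$ lies between $0$ and $\ep[\omega]$ in the pseudoeffective order. Hence $L-qk[\omega]$ stays in a bounded set independent of $k$. By (F2), if $k$ is large then $L$ is nef and big on some small $\QQ$-factorialization $\tilde X\to X$. Let $\tilde X\to X'$ be its ample model. Then $X'$ is linked to $X$, and it is embedded by $H^0(X,rL)=R_{rq}$.

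Embed $X_i'$ by bases of $H^0(rqL_i)$ converging to a basis of $R_{rq}$. By \eqref{dim}, \eqref{ring} and (F2), the Hilbert polynomials of $X_i'$ and $X'$ agree at $1,\dots,n+1$. So they are equal. Any limit of the $X_i'$ in the Hilbert scheme contains the image of $U$, and hence contains $X'$. It must then equal $X'$. Thus $X_i'\to X'$ in the Hilbert scheme.

\medskip

\noindent\textbf{Step 3.} We produce a boundary on the family, as required in (D). By (F1), for large and divisible $m$ there are sections $\sigma^0,\dots,\sigma^n$ of $-mK_X$ with three properties: their divisors are at least $m\Delta$, they define a generically finite map, and $(X,\frac1m\dv\sigma^0)$ is klt. They push forward to sections of $-mK_{X'}$, and the crepant pair $(X',\frac1m\dv\sigma^0)$ is also klt. Their norms with respect to $\omega^n$ are bounded, since the logarithms of the squared norms are $m\omega$-psh. By Lemma \ref{lift}, they are limits of sections $\sigma_i^j$ of $-mK_{X_i'}$.

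In general linear coordinates, the form
$$\kappa=\sum_{a=0}^n(-1)^az_a\,dz_0\wedge\dots\wedge\widehat{dz_a}\wedge\dots\wedge dz_n$$
restricts to a nonzero section of $K(n+1)$ on $X'$ and on all nearby varieties. For large $m$, the spaces $H^0(\cO(m(n+1)))$ form a vector bundle $\mathcal E$ on the Hilbert scheme. The points $y_i=(X_i',(\sigma_i^j\kappa^m)_j)$ of $\mathcal E^{\oplus(n+1)}$ converge to $y=(X',(\sigma^j\kappa^m)_j)$.

We may assume that the $y_i$ are Zariski dense in an irreducible variety $Z$, which contains $y$. If $Z$ is a point, then $X_i'=X'$ and we are done. Otherwise choose a dense open subset $Z^\circ$ over which the fibres are normal, $\kappa$ and $\sigma^0$ are nonzero on each fibre, the tautological sections $\sigma^j$ are regular, and the pairs defined by $\frac1m\dv\sigma^0$ have a simultaneous log resolution. It contains infinitely many $y_i$. For each of these, choose a smooth connected affine curve $C$ with a morphism to $Z$, whose image lies in $Z^\circ\cup\{y\}$ and contains $y$ and $y_i$.

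On the resulting family $\cX\to C$, the divisor $\cB=\frac1m\dv\sigma^0$ is effective and relatively big, it contains no fibre, and $K_{\cX/C}+\cB\sim_\QQ0$. The fibres near $y$ are klt by inversion of adjunction. By the choice of $Z^\circ$, all fibres are klt.

Write $\cB\sim_\QQ\mathcal A+\mathcal G$, where $\mathcal A$ is relatively ample and $\mathcal G\geq0$ contains no fibre. For small rational $t>0$, the divisor $\cD=(1-t)\cB+t\mathcal G$ satisfies (D) over a Zariski open subset of $C$ containing both points. So $X_i'$ is linked to $X'$, and $X_i$ is linked to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
Theorem \ref{limit}, applied to constant sequences, shows that the linkage class of $X$ depends only on the point $\hat X\in\cM_n$. Applied to arbitrary sequences, it shows that this class is locally constant on $\cM_n$. By Proposition \ref{paths}, every class occurs, and the corresponding open subset of $\cM_n$ is path connected.
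\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Projective toric varieties are of Fano type, and any two of the same dimension are dominated birationally by a third. The minimal resolution of a surface of Fano type is a rational surface of Fano type. It contracts to $\PP^2$ or to a Hirzebruch surface. This proves (1).

For (2), take a $\QQ$-factorial terminalization of a log Fano pair $(X_j,\Delta_j)$ and run the minimal model program for its canonical divisor. All the varieties involved, including the bases of the flips, are of Fano type. So $X_j$ is linked to a terminal Mori fibre space. The two Mori fibre spaces are connected by Sarkisov links \cite{HM}, and by assumption every base that occurs is a point. In the construction of \cite{HM}, the top varieties of such a link carry a big klt boundary with numerically trivial log canonical class. So all the varieties in the link are of Fano type, and they are linked by (B).
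\end{proof}

\section{Isolated Fano varieties}

We call a variety of Fano type \emph{isolated} if every variety linked to it is isomorphic to it. In this section we construct isolated varieties and prove Theorem \ref{theorem-2}.

\subsection{A criterion}
A linear map of finite order with eigenvalues $e^{2\pi\sqrt{-1}g_i}$, $0\le g_i<1$, has \emph{age} $\sum g_i$. We consider the following conditions on a Fano variety $X$.
\begin{enumerate}
\item[(I1)] $(X,3B)$ is klt for every effective $\QQ$-divisor $B\sim_\QQ-K_X$.
\item[(I2)] $X$ has quotient singularities, and every nontrivial element of every local group has age at least $2$.
\item[(I3)] $H^1(X_{\reg},T_X)=0$.
\item[(I4)] Every nef and big class on $X$ is ample, and every partial conjugate of $X$ is isomorphic to $X$.
\end{enumerate}
By the Reid-Tai computation \cite{Re}, (I2) implies that every exceptional divisor $E$ over $X$ has log discrepancy $A_X(E)\geq2$. In particular $X$ is terminal. Its singular locus has codimension at least three, so the group in (I3) equals the first cohomology of the orbifold tangent bundle.

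\begin{proposition}\label{crit}
A Fano variety satisfying {\rm(I1)--(I4)} is isolated.
\end{proposition}

\begin{proof}
Condition (I4) takes care of partial conjugation and of birational morphisms from $X$.

Let $Y\to X$ be birational with $Y$ of Fano type. Take a boundary on $Y$ as in (F1), and let $B$ be its pushforward. An exceptional divisor $E\subset Y$ would have $A_{X,B}(E)\le1$. But (I1) and (I2) give $A_{X,B}(E)\geq\frac23A_X(E)>1$. So the morphism is small. It is an isomorphism because $X$ is $\QQ$-factorial.

Now let $X$ be a fibre of a family as in (D). A first order deformation of a normal variety is determined by its restriction to the regular locus. So $X$ is rigid by (I3), and all nearby fibres are isomorphic to $X$. Some component of the scheme of isomorphisms then dominates $C$. After a finite base change, $\cX$ and $X\times C$ are isomorphic over a dense open subset of $C$.

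It remains to treat an arbitrary fibre $X_0=\{t=0\}$. The argument is a standard one for varieties with large log canonical thresholds; compare \cite{Ch}. Near $X_0$, choose $\cB\geq\cD$ with $K_\cX+\cB\sim_\QQ0$ and $(\cX,\cB+X_0)$ plt. Let $\cB'$ be its birational transform on $X\times C$, and put $F=X\times\{0\}$. By (I1), the pair $(X\times C,\cB'+F)$ is plt near $F$.

Both log canonical divisors are trivial over a neighborhood of $0$. Hence the log discrepancy functions $A$ and $A'$ of the two pairs satisfy $A'=A+c\operatorname{ord}(t)$ for a constant $c$. Evaluating on $X_0$ gives $c\geq0$, and evaluating on $F$ gives $c\le0$. So $A(F)=0$, and $F=X_0$ as valuations because the pair is plt. The two families are therefore isomorphic in codimension one near $t=0$. A relatively ample divisor on $\cX$ transforms to a $\QQ$-Cartier divisor on $X\times C$. This divisor is ample on a general fibre, and hence on all fibres. So the families are isomorphic near $t=0$, and $X_0\cong X$.
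\end{proof}

\subsection{Quotients of Brieskorn hypersurfaces}
Weighted hypersurfaces with large weights are a known source of large log canonical thresholds \cite{JK,BGK,ELW}. We need examples which are also rigid and have large ages. We obtain them by dividing by a group chosen with the Gilbert-Varshamov argument from coding theory.

\begin{proposition}\label{blocks}
There is a collection of Fano varieties $W$ of Picard number one, each satisfying {\rm(I1)--(I3)} and admitting an antiholomorphic involution, whose dimensions are unbounded and have greatest common divisor one.
\end{proposition}

\begin{proof}
\textbf{Step 1. The exponents.} Fix a prime $q>2^{12}$. For large $p>12q$, choose distinct primes $p_1,p_2,p_3\in[p,2p]$, and put $P=p_1p_2p_3$. Let $I\in\{1,2\}$. By the Chinese remainder theorem, there are integers $n_j$ with
\begin{equation}\label{exponents}
\frac{n_1}{p_1}+\frac{n_2}{p_2}+\frac{n_3}{p_3}=q+\frac IP,\qquad\frac{n_j}{p_j}\geq\frac q4 .
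\end{equation}
Put $N=n_1+n_2+n_3>qp$. Divide $\{1,\dots,N\}$ into blocks of sizes $n_1,n_2,n_3$. For $i$ in the $j$-th block, put $a_i=qp_j$ and $w_i=P/p_j$. The polynomial $f=\sum x_i^{a_i}$ has degree $qP$ for the weights $w_i$, and
\begin{equation}\label{weights}
\sum w_i-qP=I,\qquad w_i\geq p^2,\qquad a_i\le2qp\le2N .
\end{equation}

\medskip

\noindent\textbf{Step 2. The group.} The group $A=\prod_i\frac1{a_i}\ZZ/\ZZ$ acts diagonally on $\CC^N$ and fixes $f$. Write $|g|$ for the age of $g\in A$. Equip $A$ with the perfect pairing $\langle g,g'\rangle=\sum a_ig_ig_i'\in\QQ/\ZZ$, and put $e=(1/a_i)_i$. We claim that there is a subgroup $\Gamma\ni e$ such that
\begin{enumerate}
\item[(a)] $|g|\geq2$ for every nonzero $g\in\Gamma$ that has a zero coordinate;
\item[(b)] $|g|\geq2$ for every nonzero $g\in\Gamma^\perp$.
\end{enumerate}

The primary components of $A$ are $A_0\cong\FF_q^N$ and $A_j\cong\FF_{p_j}^{n_j}$ for $j=1,2,3$. Let $e^{(j)}$ be the component of $e$ in $A_j$. Let $\Sigma_0$ be the set of $A_0$-components of the elements of $A$ of age less than $2$. For $j\geq1$, let $\Sigma_j$ be the set of elements of $A_j$ of age less than $2$. By \eqref{exponents} and \eqref{weights},
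$$\#\Sigma_0\le\binom{5N}{N}\le32^N,\qquad\#\Sigma_j\le\binom{2p_j+n_j}{n_j}\le32^{n_j}.$$

Write $A_j=\FF_\ell^m$, and choose a subspace $\Gamma_j\ni e^{(j)}$ of dimension $\lceil m/2\rceil$ uniformly at random. A given vector outside $\FF_\ell e^{(j)}$ lies in $\Gamma_j$ with probability at most $\ell^{1-m/2}$. The same bound holds for the probability that a given nonzero vector lies in $\Gamma_j^\perp$. Since $\ell>2^{12}$ and $m>13$, we have $2\cdot32^m\ell^{1-m/2}<1$. So we can arrange
$$\Gamma_j\cap\Sigma_j\subset\FF_\ell e^{(j)},\qquad\Gamma_j^\perp\cap\Sigma_j=\{0\}.$$
Put $\Gamma=\bigoplus_{j=0}^3\Gamma_j$.

Suppose that $g\in\Gamma$ has age less than $2$ and has a zero coordinate. Its $A_0$-component is a multiple of $e^{(0)}$. All coordinates of $e^{(0)}$ are nonzero, so this component vanishes. The other three components have disjoint supports, so each has age less than $2$ and is a multiple of $e^{(j)}$. A nonzero multiple of $e^{(j)}$ has age at least $n_j/p_j\geq2$. Hence $g=0$, which proves (a). For (b), the same two steps show that all components vanish.

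\medskip

\noindent\textbf{Step 3. The variety.} Let $Z=\{f=0\}\setminus\{0\}$, which is smooth. Let $\mathbb G$ be the group generated by $\Gamma$ and the weighted $\CC^*$-action, and put $W=Z/\mathbb G$. This is a projective orbifold of dimension $N-2$. Conjugation of the coordinates gives an antiholomorphic involution.

An element of $\mathbb G$ that fixes a point of $Z$ acts trivially on some coordinate. Its $\CC^*$-part is then a $qP$-th root of unity, so the element lies in $\Gamma$. It acts trivially on the normal direction to $Z$ and on the tangent direction to the orbit. Its age on $W$ is therefore its age on $\CC^N$, and (a) gives (I2).

The cone $\{f=0\}$ has an isolated hypersurface singularity of dimension at least four, so its coordinate ring is factorial. Hence $W$ has Picard number one. It is Fano, since $-K_W$ has weight $I>0$.

Let $B\sim_\QQ-K_W$ be effective. For suitable $m$, the pullback of $mB$ is cut out by a polynomial of weighted degree $mI$. This polynomial has ordinary degree at most $2m/p^2$. By B\'ezout's theorem, the pullback of $B$ has multiplicity at most
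$$\frac2{p^2}\cdot2qp<\frac13$$
at every point of $Z$. This proves (I1).

We have $H^1(Z,\cO)=H^2(Z,\cO)=0$, because the cone has depth $N-1\geq4$. The Euler sequence and the normal bundle sequence identify the orbifold group $H^1(W,T_W)$ with the part of the Jacobian ring of $f$ on which $\mathbb G$ acts as it does on $f$. This part is spanned by the $\Gamma$-invariant monomials $\prod x_i^{m_i}$ with $m_i\le a_i-2$ and $\sum m_i/a_i=1$. Such a monomial would give an element $(m_i/a_i)_i\in\Gamma^\perp$ of age one. So (b) gives (I3).

\medskip

\noindent\textbf{Step 4. The dimensions.} They are unbounded as $p\to\infty$. For fixed primes and either value of $I$, there is a solution of \eqref{exponents} with $|n_j/p_j-q/3|\le3$. Adding $p_1$ to $n_1$ and subtracting $p_j$ from $n_j$, for $j=2$ or $3$, gives another solution. Suppose that a prime $\ell$ divides all the dimensions $N-2$. Then $p_1\equiv p_2\equiv p_3$ modulo $\ell$. Multiplying \eqref{exponents} by $P$ gives $2p_1^2\equiv qP+I$ for both $I=1$ and $I=2$, which is impossible.
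\end{proof}

\subsection{Proof of Theorem \ref{theorem-2}}
Let $G\subset SU(2)$ be the binary icosahedral group, of order $120$. Every orbit of $G$ in $\PP^1$ has at least $12$ points. Choose $W_1,\dots,W_k$ of distinct dimensions as in Proposition \ref{blocks}. Let $G$ act on $W_j^{120}$ by permuting the factors according to the regular representation.

For all large $n$, we can choose a product $T$ of further varieties from Proposition \ref{blocks} so that
$$\Pi=\PP^1\times W_1^{120}\times\dots\times W_k^{120}\times T$$
has dimension $n$. Fix $1\le l\le k$. Let $G^k$ act on $W_j^{120}$ through its $j$-th factor, on $\PP^1$ through its $l$-th factor, and trivially on $T$. Define
$$X_l=\Pi/G^k .$$

\medskip

\noindent\textbf{Step 1. $X_l$ is isolated.} An element of a local group that lies over a nontrivial element of $G^k$ permutes some factors $W_j$ in a cycle of length $r\geq2$. This cycle contributes at least $\frac{r-1}2\dim W_j\geq2$ to its age. The other elements belong to local groups of $\Pi$. So (I2) holds. In particular $\Pi\to X_l$ is \'etale in codimension one, and $X_l$ is Fano. Condition (I3) follows from the K\"unneth formula.

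For (I1) we use a standard product argument; compare \cite[Section 5.3]{Vi}. Let $Z_1,Z_2$ be klt Fano varieties, with $Z_2$ satisfying (I1). Let $B\sim_\QQ-K$ be effective on $Z_1\times Z_2$. For divisible $m$, the restrictions of $mB$ to the slices $Z_1\times\{z\}$ span a linear system on $Z_1$. Let $Z'\to Z_1$ be a log resolution of this system, with fixed part $mF$. The pullback of $B$ is $F\times Z_2+B'$, where $B'$ contains no slice $\{z'\}\times Z_2$.

The restriction of $3B'$ to each such slice is klt. By inversion of adjunction, $(Z'\times Z_2,\Lambda\times Z_2+3B')$ is klt for every simple normal crossing divisor $\Lambda$ with coefficients less than one. So $(Z_1\times Z_2,3B)$ is klt whenever $3F-K_{Z'/Z_1}$ has coefficients less than one. This holds in the following two cases.
\begin{itemize}
\item $Z_1$ satisfies (I1). Hence (I1) is preserved by products.
\item $Z_1=\PP^1$, $Z_1\times Z_2=\Pi$, and $B$ is $G^k$-invariant. Then $F$ is a $G$-invariant divisor of degree at most $2$, so its coefficients are at most $\frac16$.
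\end{itemize}
This proves (I1) for $X_l$.

Each factor of $\Pi$ has Picard number one, so a nef and big class on $\Pi$ is ample. The same then holds on $X_l$. It also follows that every contraction of $\Pi$ is the projection onto a set of factors.

Suppose that $X_l=(F_1\times F_2)/G'$ as in (C). The Stein factorizations of the two maps $\Pi\to F_j/G'$ are projections onto complementary $G^k$-invariant sets of factors. On the regular locus, the partial conjugate is obtained by reversing the complex structure along the first set. On the factors in this set, apply the involutions of Proposition \ref{blocks}, and the antipodal map in the case of $\PP^1$. The resulting map commutes with $G^k$. It descends to a homeomorphism from $X_l$ to its partial conjugate, which is holomorphic on the regular locus. By normality it is an isomorphism. So (I4) holds, and $X_l$ is isolated by Proposition \ref{crit}.

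\medskip

\noindent\textbf{Step 2. The $X_l$ are birational.} Put $S_j=W_j^{120}/G$. Then
$$X_l=(\PP^1\times W_l^{120})/G\ \times\ \prod_{j\neq l}S_j\ \times\ T .$$
Over the locus where $G$ acts freely on $W_l^{120}$, the quotient $(\CC^2\times W_l^{120})/G\to S_l$ is a vector bundle. This is the familiar no-name lemma. The first factor of $X_l$ is its projectivization over that locus, and so is birational to $\PP^1\times S_l$. Hence every $X_l$ is birational to $\PP^1\times\prod_jS_j\times T$.

\medskip

\noindent\textbf{Step 3. The $X_l$ are pairwise non-isomorphic.} An extremal contraction of $X_l$ forgets one $G^k$-orbit of factors of $\Pi$. For the orbit $W_l^{120}$, the general fibre is $W_l^{120}/\{\pm1\}$, which has Picard number $60$. For the other orbits, the general fibre is $\PP^1$, some $S_j$, or a factor of $T$. Each of these has Picard number one. So $X_l$ determines $\dim W_l$, and hence $l$.

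\medskip

\noindent\textbf{Step 4. The metrics.} By (I1) and \cite{DK}, each variety in Proposition \ref{blocks} has a K\"ahler-Einstein orbifold metric. The product of these metrics with the round metric on $\PP^1$ is $G^k$-invariant, and it descends to a metric $\omega_l$ on $X_l$. Statement (3) follows from Step 1 and Theorem \ref{theorem-1}. \qed

\section{Discussions}

The metrics $\omega_1,\dots,\omega_k$ are quotients of a single K\"ahler-Einstein orbifold by groups of the same order. So they have equal volumes and are locally isometric at general points, and their underlying varieties have the same function field. None of these data determines the component of $\cM_n$. We close with three questions.

\medskip

\noindent\textbf{(1)} Are birational \emph{smooth} Fano varieties always linked? By Theorem \ref{theorem-1}, this is equivalent to the birational question of \cite{DGSW}, with paths taken in $\cM_n$. Our construction uses quotient singularities in an essential way, and we know of no Fano manifold satisfying (I1). It remains possible that every Fano manifold is linked to $\PP^n$.

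\medskip

\noindent\textbf{(2)} What is the least $n$ for which $\cM_n$ is disconnected? It is at least three by Corollary \ref{cor}. We have made no attempt to optimize Proposition \ref{blocks}, whose examples have dimension greater than $10^8$.

\medskip

\noindent\textbf{(3)} Does $\cM_n$ have finitely many components for each $n$? By Theorem \ref{theorem-1}, this asks whether the varieties of Fano type of a given dimension, which form an unbounded family, fall into finitely many linkage classes.

\end{document}
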